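\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4-2}
\usepackage{amsmath}

\newcommand{\gev}{\text{GeV}}
\newcommand{\tev}{\text{TeV}}
\newcommand{\pb}{\text{pb}}
\newcommand{\snew}{\sigma_{\text{new}}}
\newcommand{\ssm}{\sigma_{\text{SM}}}
\newcommand{\Enu}{E_\nu}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cI}{{\cal I}}

\begin{document}

\title{Collider Bounds on New Physics in Ultra-High Energy Neutrino Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosmic neutrinos collide with nucleons at energies far beyond those of
the LHC. Limits on their cross section in this regime rest on an
assumed flux or on a single observed event. We obtain limits that need
no cosmic neutrino data and that apply to heavy new physics of any
spin and coupling strength. Dispersion relations at timelike momentum
transfer show that absorption of neutrinos by quarks or gluons, at any
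energy, forces a minimum rate of lepton pairs at the LHC. Combining
ATLAS and CMS event counts with partial wave unitarity, we then bound
the new neutrino-nucleon cross section energy by energy. The analysis
is at leading order in the parton model and takes the new interactions
to be generation-blind, with no new states below a mass $M$. For
$M\geq4~\tev$ we find $\snew<1.1\times10^4~\pb$ at 220 PeV and
$\snew<9.7\times10^5~\pb$ at $10^{11}~\gev$, at 95\% CL. These values
are about 30 times below the flux-independent limit from KM3NeT and 80
times below the flux-dependent limit from AGASA and Fly's Eye,
respectively. Both limits are still improved for $M$ as low as 1.8 TeV.
\end{abstract}

\maketitle

\section{Introduction}

A neutrino of energy $10^{10}~\gev$ strikes a nucleon with a
center-of-mass energy ten times that of the LHC. The standard model
(SM) cross section is then only about
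$3\times10^4~\pb$~\cite{Gandhi}, and interactions that set in above
the reach of colliders might exceed it by a large factor. The allowed
size of this factor determines what neutrino telescopes can hope to
discover. It also affects every limit on the cosmic flux, since such
limits presuppose a cross section.

Anchordoqui, Feng, Goldberg, and Shapere~\cite{AFGS}, extending
Ref.~\cite{Tyler}, turned the lack of deep air showers at AGASA and
Fly's Eye into model-independent cross section bounds. For fully
inelastic collisions they found $1.8\times10^6~\pb$ at $10^{10}~\gev$
and $8.1\times10^7~\pb$ at $10^{11}~\gev$, leaving open a window above
$6\times10^8~\pb$ in which neutrinos shower high in the atmosphere.
Radio data later lowered these numbers~\cite{AFKRT,BHM}. All bounds of
this type scale inversely with a cosmogenic flux, which was computed
for proton primaries from strongly evolving sources. Subsequent
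searches have not found such a flux~\cite{IceCubeEHE,Auger}.

Absorption in the Earth offers a way around the unknown
flux~\cite{AFG}. It has provided cross section measurements up to
about 10 PeV~\cite{IceCubeXS,Hajjar}. Beyond this there is the KM3NeT
event near 220 PeV~\cite{KM3NeT}, whose nearly horizontal direction
implies $\sigma_{\nu N}\lesssim40\,\ssm$~\cite{BMH}. We know of no
comparable flux-independent limit at higher energies.

Laboratory data provide a second route. Collider limits have been
carried over to neutrino telescopes in particular models (see, for
example, Ref.~\cite{Huang}). More generally, Goldberg and
Weiler~\cite{GW} observed that a forward dispersion relation ties a
large high energy cross section to the low energy elastic amplitude,
and so constrained cross sections of nearly hadronic size. The same
reasoning underlies positivity bounds on dimension-8
operators~\cite{Adams}. Such operators can be isolated in Drell-Yan
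angular distributions~\cite{Alioli,Li}, and upper limits on them
restrict any ultraviolet completion~\cite{Fuks}. In hadron physics,
Yndur\'ain~\cite{Yndurain} used a crossed-channel $D$ wave to
normalize a Froissart-type bound.

Here we bring these ideas together. We evaluate the dispersion
relation directly in the physical region of dilepton production, with
no expansion in operators, and use unitarity to control the highest
energies. The result, for new physics heavier than 4 TeV, is
\begin{equation}
\snew(\Enu)<\min\left\{5.2\times10^4\,E_9\ ,\
4.5\times10^4\,E_9^{2/3}\right\}~\pb\ ,\qquad
E_9\equiv\frac{\Enu}{10^9~\gev}\ .
\label{main}
\end{equation}
No assumption is made about the flux, the inelasticity, or the energy
dependence of the cross section. We assume instead that the new
physics has a mass gap. This covers a wide class of theories, but not
light mediators or large flat extra dimensions.

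We proceed as follows. Section~\ref{sec:yields} collects the LHC
inputs. In Sec.~\ref{sec:parton} we state our assumptions and derive
bounds on neutrino-parton absorption. These are converted to pointwise
bounds on the neutrino-nucleon cross section in Sec.~\ref{sec:nucleon}.
Consequences for neutrino telescopes are drawn in
Sec.~\ref{sec:telescopes}, and we conclude in
Sec.~\ref{sec:conclusions}.

\section{Dilepton yields}
\label{sec:yields}

We will compare the dilepton rate in a theory with new physics to the
SM Drell-Yan rate in a mass window $m_1<m_{\ell\ell}<M$. The integrated
luminosity, lepton efficiencies, and overall parton luminosity cancel
in this ratio. The data enter through
\begin{equation}
R\equiv N_{95}/N_{\text{SM}}\ ,
\end{equation}
where $N_{95}$ is the one-sided 95\% CL Poisson limit on the
\emph{total} mean number of events, and $N_{\text{SM}}$ is the SM
Drell-Yan yield in the window. We subtract no background, because new
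physics may interfere destructively with the SM amplitude.

The three windows we use are listed in Table~\ref{tab:data}, with
electrons and muons combined. The first two come from Table 4 of the
CMS search at 13 TeV~\cite{CMS}. Between 1.3 and 1.8 TeV, CMS observes
135 dielectrons and 183 dimuons, and predicts Drell-Yan yields of
$118\pm11$ and $169\pm10$. Above 1.8 TeV the counts are 44 and 42, and
the predictions are $26.8\pm3.5$ and $38.7\pm2.5$. The third window
combines the two highest ATLAS signal regions~\cite{ATLAS},
$m_{ee}>2.77~\tev$ and $m_{\mu\mu}>2.57~\tev$. These contain 2 and 1
events, with expectations $3.1\pm1.1$ and $1.4\pm0.9$ extrapolated
from lower masses.

To obtain $N_{\text{SM}}$ we lower each published yield by one standard
deviation, adding the CMS errors linearly and the largely statistical
ATLAS errors in quadrature. We also remove the part above $M$. The
integrated CMS prediction falls as $m^{-5.2}$ between 1.3 and 1.8 TeV
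and steepens with mass, so this part is at most about 7\% in the
second window and 15\% in the third. Finally, we multiply the ATLAS
yield by 0.89, the Drell-Yan share of the background in the last CMS
bin. Observed events above $M$ are kept in $N_{\text{obs}}$, which only
weakens the bounds.

\begin{table}
\caption{Dilepton counts and the resulting ratio $R$.}
\label{tab:data}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$M$ (TeV) & $m_1$ (TeV) & Data & $N_{\text{obs}}$ & $N_{95}$ &
Published yield & $N_{\text{SM}}$ & $R$\\
\hline
1.8 & 1.3  & CMS   & 318 & 349  & $287\pm21$   & 266  & 1.32\\
3   & 1.8  & CMS   & 86  & 103  & $65.5\pm6.0$ & 55.3 & 1.87\\
4   & 2.57 & ATLAS & 3   & 7.75 & $4.5\pm1.4$  & 2.35 & 3.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

Let $z$ be the cosine of the scattering angle in the dilepton frame.
Far above the $Z$ pole, each of the four SM helicity amplitudes for
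$q\bar q\to\ell^-\ell^+$ has modulus $|G|(1\pm z)$. For up-type quarks
$|G|=g^2/4+g'^2/12$, $g'^2/6$, $g'^2/3$, $2g'^2/3$. For down-type
quarks $|G|=g^2/4-g'^2/12$, $g'^2/6$, $g'^2/6$, $g'^2/3$. With
$g^2\simeq0.40$ and $g'^2\simeq0.13$, the sums of squares, rounded
upward, are
\begin{equation}
G_u^2=0.023\ ,\qquad G_d^2=0.012\ .
\end{equation}
After averaging over spins and colors and symmetrizing in $z$, the
squared amplitude is $G_q^2(1+z^2)/12$.

We take the efficiency to be uniform within the lepton acceptance
$|\eta|<2.4$. For a pair of rapidity $y$, this means
$|z|<z_0=\tanh(2.4-|y|)$. We will need the variance of $z$ on this
interval with weight $(1+z)^2$,
\begin{equation}
V=\frac{z_0^2\,(1+3z_0^2/5)}{3+z_0^2}
-\left(\frac{2z_0^2}{3+z_0^2}\right)^2 .
\end{equation}
It equals 0.15, 0.135, and 0.103 for $z_0=1$, 0.9, and 0.7. The last
value corresponds to $|y|\simeq1.5$, which requires a parton with
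$x>0.45$ even in the lowest window. We use the low value $V=0.10$
throughout.

Two ratios of parton luminosities remain. Let $L_u$ and $L_d$ be the
$q\bar q$ luminosities for up-type and down-type quarks, and $L_g$ the
$gg$ luminosity. We adopt
\begin{equation}
\frac13\leq r_d\equiv\frac{L_d}{L_u}\leq\frac23\ ,\qquad
r_g\equiv\frac{L_g}{L_u+L_d}\geq\frac13\ .
\label{ratios}
\end{equation}
The first range follows the standard densities at the relevant $x$. In
the tables of Ref.~\cite{Benchmark}, $d/u$ falls from 0.58 to 0.39
between $x=0.1$ and 0.3, while $\bar d/\bar u$ rises from 1.1 to 1.4.
For the second, recall that gluon fusion dominates graviton production
up to 3.4 TeV at a 14 TeV collider~\cite{Allanach}. The parton cross
sections are in the ratio $gg:q\bar q=3:2$, so $r_g\geq2/3$ up to
about 3.1 TeV at 13 TeV. This includes the bulk of each window, and we
have halved the value to allow for the uncertainty in the gluon
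density.

\section{Bounds on neutrino-parton absorption}
\label{sec:parton}

Let $\cM(s,t)$ be the new physics contribution to the elastic,
helicity-preserving scattering of a left-handed lepton on a massless
parton, with $u=-s-t$. We make the following assumptions.

\begin{enumerate}
\item The parton model applies, with quarks and gluons as partons. The
new amplitudes are evaluated at zeroth order in the SM gauge couplings
and with ordinary gravity switched off.

\item The new interactions respect $SU(2)_L$, up to negligible terms
of order $M_W^2/M^2$. They treat the three generations of quarks alike
and, as in Ref.~\cite{AFGS}, the three generations of leptons alike.

\item There is a mass gap $M$. For $0\leq t<M^2$, the amplitude, freed
of kinematic factors, is analytic in $s$ except for cuts at $s\geq M^2$
and $u\geq M^2$. The discontinuities are given by their partial wave
series, which obey unitarity.

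\item For the same values of $t$, $\cM/s^2\to0$ as $|s|\to\infty$.
\end{enumerate}

Assumptions 3 and 4 are the usual consequences of causality and
unitarity below the first $t$-channel
singularity~\cite{Martin,JinMartin,Mahoux,deRham}. In placing that
singularity at $M^2$, we neglect the cuts generated below $M$ by loops
of light particles, as is customary in work on positivity. Above $M$
there is no approximation, and the new sector may be strongly coupled.

There are five independent amplitudes for a charged lepton, labeled
$a=u_L,u_R,d_L,d_R,g$. Each has two cuts. For quarks, these describe
scattering on the quark and on its antiparticle. For gluons, they
describe scattering on the two helicities. We call the corresponding
total cross sections $\sigma_a$ and $\bar\sigma_a$. An $SU(2)_L$
rotation takes $e_L\to\nu$, exchanges $u_L$ and $d_L$, and leaves the
other partons unchanged. These ten functions are therefore also the
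cross sections of a neutrino on all parton species and helicities.

Consider one cut, and let $\lambda$ be the magnitude of the total
helicity along the collision axis. The two cuts have $\lambda=0,1$ for
quarks and $\lambda=\frac12,\frac32$ for gluons. The partial wave
expansion is
\begin{equation}
\cM=16\pi\left(\cos\frac\theta2\right)^{2\lambda}
\sum_{J\geq\lambda}(2J+1)\,T_J(s)\,
P^{(0,2\lambda)}_{J-\lambda}(\cos\theta)\ ,
\end{equation}
where $\cos\theta=1+2t/s$ and $P_n^{(0,\beta)}$ is a Jacobi polynomial.
Unitarity requires $0\leq\rho_J\equiv\text{Im}\,T_J\leq1$. Define
\begin{equation}
\cA(s,t)=\frac{16\pi}{s}\sum_{J\geq\lambda}(2J+1)\,\rho_J(s)\,
P^{(0,2\lambda)}_{J-\lambda}(1+2t/s)\ .
\label{absorptive}
\end{equation}
The optical theorem gives $\cA(s,0)=\sigma(s)$. All coefficients in
\begin{equation}
P_n^{(0,\beta)}(1+2w)=\sum_{k=0}^n\binom nk\frac{(n+\beta+1)_k}{k!}\,w^k
=1+n(n+\beta+1)\,w+\cdots
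\label{jacobi}
\end{equation}
are positive. Hence $\cA$ does not decrease with $t$ for $t\geq0$, and
\begin{equation}
\cA(s,t)\geq\sigma(s)\ .
\label{positivity}
\end{equation}
The quantity that the LHC constrains is
\begin{equation}
I_a(t)\equiv\int_{M^2}^\infty ds\,
\frac{\cA_a(s,t)+\bar\cA_a(s,t)}{(s+t)^2}\ .
\label{Idef}
\end{equation}
To see this, note that the same function $\cM$ describes parton
annihilation into $\ell^-\ell^+$ when $t=m_{\ell\ell}^2$,
$s=-t(1+z)/2$, and $u=-t(1-z)/2$. For $m_{\ell\ell}<M$, this region
lies in the domain of assumption 3.

We treat quarks first. For a left-handed quark the spinor factor has
modulus $|s|$, and we write $\cM=sF(s,t)$. Right-handed quarks follow
by $s\leftrightarrow u$. On the $s$-channel cut, $\text{Im}\,F=\cA$. On
the $u$-channel cut, $s=-u\cos^2(\theta/2)$, so that
$\text{Im}\,F=-\bar\cA$. By assumption 4, $F$ obeys a dispersion
relation with one subtraction. Differentiating at fixed $t$ removes
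the subtraction and gives
\begin{equation}
\frac{\partial F}{\partial s}=\frac1\pi\int_{M^2}^\infty ds'
\left[\frac{\cA(s',t)}{(s'-s)^2}+\frac{\bar\cA(s',t)}{(s'-u)^2}\right]
\geq\frac{I_a(t)}{\pi}\ .
\label{slope}
\end{equation}
The inequality holds in the annihilation region, where
$-t\leq s,u\leq0$. Photon and $Z$ exchange add to $F$ a function of
$t$ alone. Equation~(\ref{slope}) therefore applies to the complete
amplitude, SM included. It is also unaffected by dimension-6 contact
terms or $Z'$ exchange of any size and sign.

It follows that $|F(z)-F(z')|\geq tI_a|z-z'|/(2\pi)$ for any two
angles. Let brackets denote the average over $|z|<z_0$ with weight
$(1+z)^2$. Then
\begin{equation}
\langle|F|^2\rangle\geq
\frac12\big\langle\big\langle|F(z)-F(z')|^2\big\rangle\big\rangle
\geq\left(\frac{tI_a}{2\pi}\right)^2V\ .
\end{equation}
Since $|\cM|^2=t^2(1+z)^2|F|^2/4$, the accepted cross section from
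this one helicity amplitude satisfies
\begin{equation}
\frac{\hat\sigma_a}{\hat\sigma^{\text{SM}}_q}\geq
\frac{V}{16\,G_q^2}\left(\frac{t^2I_a}{\pi}\right)^2 ,
\label{quarkrate}
\end{equation}
where the denominator is the full SM rate for that quark flavor.

For gluons, the spinor factor has modulus $|s|^{3/2}|u|^{1/2}$, and we
write $\cM=s\sqrt{-su}\,F$. The prefactor equals $s^2\cos(\theta/2)$
in the $s$ channel and $u^2\cos^3(\theta/2)$ in the $u$ channel, the
signs being fixed by $\cM=s^2F$ at $t=0$. The imaginary parts of $F$
are thus $\cA/s$ and $\bar\cA/u$. Now $F$ vanishes at infinity, no
subtraction is needed, and in the annihilation region
\begin{equation}
F=\frac1\pi\int_{M^2}^\infty\frac{ds'}{s'}
\left[\frac{\cA(s',t)}{s'-s}+\frac{\bar\cA(s',t)}{s'-u}\right]
\geq\frac{I_g(t)}{\pi}\ .
\end{equation}
There is no tree-level SM amplitude. The two initial states with
opposite gluon helicities are related by $s\leftrightarrow u$. With a
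factor $1/4$ for spin and $1/8$ for color, the averaged squared
amplitude is at least
\begin{equation}
\frac1{32}\left(|s|^3|u|+|u|^3|s|\right)\frac{I_g^2}{\pi^2}
=\frac{1-z^4}{256}\left(\frac{t^2I_g}{\pi}\right)^2 .
\end{equation}
We divide by $G_q^2(1+z^2)/12$. The mean of $1-z^2$ with weight
$1+z^2$ is at least $3/5$ for any $z_0$, and so
\begin{equation}
\frac{\hat\sigma_g}{\hat\sigma^{\text{SM}}_q}\geq
\frac{9}{320\,G_q^2}\left(\frac{t^2I_g}{\pi}\right)^2 .
\label{gluonrate}
\end{equation}
Gluon-initiated pairs are more central in rapidity than
quark-initiated ones, so using the same acceptance for both is
conservative. As a check, apply the right-hand sides of
Eqs.~(\ref{quarkrate}) and (\ref{gluonrate}) to universal spin-2
exchange, with two helicity combinations for gluons, four for quarks,
and $V=0.15$. This reproduces the ratio $3:2$ quoted above.

Both $\cA(s,t)$ and $t/(s+t)$ are nondecreasing in $t$, and therefore
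so is $t^2I_a(t)$. Throughout a mass window we may then replace $t$ by
its lowest value. From here on $t=m_1^2$ and $I_a=I_a(m_1^2)$.
Different flavors and helicities do not interfere, and all channels
that we have omitted can only add events. Summing with the parton
luminosities and requiring fewer than $N_{95}$ events, we obtain
\begin{equation}
\sum_a\kappa_aI_a^2\leq\cI^2\ ,\qquad
\cI\equiv\frac{\pi\sqrt R}{m_1^4}\ .
\label{ellipse}
\end{equation}
With $\Delta=G_u^2+r_dG_d^2$ and Eq.~(\ref{ratios}), the weights are
\begin{equation}
\kappa_{u_{L,R}}=\frac{V}{16\Delta}\geq0.20\ ,\quad
\kappa_{d_{L,R}}=\frac{Vr_d}{16\Delta}\geq0.077\ ,\quad
\kappa_g=\frac{9r_g(1+r_d)}{320\Delta}\geq0.45\ .
\label{kappas}
\end{equation}
For any positive numbers $X_a$, the Cauchy-Schwarz inequality gives
\begin{equation}
\sum_aX_aI_a\leq\cI\,\|X\|\ ,\qquad
\|X\|^2\equiv\sum_a\frac{X_a^2}{\kappa_a}\ .
\label{CS}
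\end{equation}
This bound holds for all five amplitudes simultaneously, whatever
their relative sizes.

\section{Bounds on neutrino-nucleon cross sections}
\label{sec:nucleon}

Let $S=2m_N\Enu=1876\,E_9~\tev^2$. For an unpolarized isoscalar
nucleon,
\begin{equation}
\snew(S)\leq\frac12\sum_a\int_{M^2/S}^1dx\,f_a(x)
\left[\sigma_a(xS)+\bar\sigma_a(xS)\right] .
\label{parton}
\end{equation}
Here $f_g$ is the gluon density. For the other four values of $a$,
$f_a$ is any function $q(x)$ that bounds the total densities of
up-type quarks, of down-type quarks, and of the corresponding
antiquarks. The factor $1/2$ is the share of each helicity. By CPT, the
same expression applies to antineutrinos. We set the factorization
scale to $\mu=m_1$.

We need only upper envelopes for the densities,
\begin{equation}
f_a(x)\leq B_a\,x^{-2}\ ,\qquad f_a(x)\leq D_a\,x^{-5/3}\ .
\label{envelopes}
\end{equation}
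At $\mu=100~\gev$ we may take $q=(u+d)/2+s+c$, since the bottom density
lies below the charm density. Table~\ref{tab:pdf} gives $q$ and $g$
from the Les Houches benchmark distributions, as tabulated in Table 1
of Ref.~\cite{Benchmark}. These use a simplified input, but are close
enough to global fits for our purpose. The largest tabulated values of
$x^2q$, $x^2g$, $x^{5/3}q$, and $x^{5/3}g$ are 0.077, 0.091, 0.128, and
0.378. To allow for maxima between the tabulated points, we take
$(B_q,B_g)=(0.085,0.12)$ and $(D_q,D_g)=(0.15,0.40)$ at this scale.

\begin{table}
\caption{Parton densities at $\mu=100~\gev$, from
Ref.~\cite{Benchmark}.}
\label{tab:pdf}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$x$ & $10^{-5}$ & $10^{-4}$ & $10^{-3}$ & $10^{-2}$ & 0.1 & 0.3 & 0.5\\
\hline
$xq$ & 24.5 & 10.7 & 4.22 & 1.50 & 0.595 & 0.255 & 0.077\\
$xg$ & 223  & 90.2 & 31.3 & 8.15 & 0.906 & 0.084 & 0.008\\
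\end{tabular}
\end{ruledtabular}
\end{table}

Leading order evolution to higher scales has a positive
kernel~\cite{CollinsQiu}. An envelope proportional to $x^{-N}$
therefore remains an envelope if its coefficients are evolved with the
$N$th moments of the splitting functions. Each quark type contains at
most three flavors, and the singlet density is at most $4q$. In terms
of $\xi=\int(\alpha_s/2\pi)\,d\ln\mu^2$, the moments $N=2$ and $N=5/3$
give
\begin{equation}
\frac{d}{d\xi}\begin{pmatrix}B_q\\B_g\end{pmatrix}
=\begin{pmatrix}-1.78&0.50\\7.11&-1.67\end{pmatrix}
\begin{pmatrix}B_q\\B_g\end{pmatrix},\qquad
\frac{d}{d\xi}\begin{pmatrix}D_q\\D_g\end{pmatrix}
=\begin{pmatrix}-1.32&0.59\\11.6&1.69\end{pmatrix}
\begin{pmatrix}D_q\\D_g\end{pmatrix}.
\end{equation}
In the $gg$ entries we have used five flavors, which overestimates the
gluon density. Evolution from 100 GeV to $m_1$ corresponds to
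$0.08<\xi<0.11$. Over this range, valid coefficients are
\begin{equation}
B_q=0.080\ ,\quad B_g=0.16\ ,\quad D_q=0.165\ ,\quad D_g=0.70\ ,
\end{equation}
so that $\|B\|=0.536$, $\|D\|=1.44$, and $\sum_aD_a=1.36$. Up to
$\Enu=10^{11}~\gev$, Eq.~(\ref{parton}) involves only $x>10^{-5}$.

Our first bound uses positivity alone. Insert the first envelope in
Eq.~(\ref{parton}) and change variables to $s=xS$. For $s\geq M^2$ we
have $s^{-2}\leq(1+t/M^2)^2(s+t)^{-2}$. Equations~(\ref{positivity}),
(\ref{Idef}), and (\ref{CS}) then give
\begin{equation}
\snew(S)\leq c_1S\ ,\qquad
c_1=\frac12\left(1+\frac{t}{M^2}\right)^2\cI\,\|B\|\ .
\label{linear}
\end{equation}

At higher energies, unitarity gives more. A large cross section must
involve many partial waves, and high partial waves are enhanced in
Eq.~(\ref{absorptive}). To make this quantitative, we adapt the
argument of MacDowell and Martin~\cite{MacDowell} to nonzero helicity.
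Assign to the wave $J$ the interval
$[J^2-\lambda^2,\,(J+1)^2-\lambda^2)$, whose length is $2J+1$. These
intervals tile the half line $\nu\geq0$. Let $\rho(\nu)=\rho_J$ on each
of them, so that
\begin{equation}
n\equiv\int_0^\infty\rho\,d\nu=\frac{s\,\sigma}{16\pi}\ .
\end{equation}
The linear coefficient in Eq.~(\ref{jacobi}) is
$J(J+1)-\lambda(\lambda+1)$, which is the midpoint of the interval
minus $\lambda+\frac12$. Because $0\leq\rho\leq1$, the integral
$\int\nu\rho\,d\nu$ is smallest when $\rho=1$ on $[0,n]$, and so is at
least $n^2/2$. Keeping two terms of Eq.~(\ref{jacobi}) and using
$\lambda+\frac12\leq2$, we find
\begin{equation}
\cA\geq\sigma+\frac{16\pi t}{s^2}
\left[\frac{n^2}{2}-\left(\lambda+\frac12\right)n\right]
\geq\left(1-\frac{2t}{s}\right)\sigma+\frac{t\,\sigma^2}{32\pi}\ .
\label{quadratic}
\end{equation}

The second envelope requires a bound on $\int ds\,s^{-5/3}\sigma$.
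Write $s^{-5/3}=h(s)/(s+t)^2$, where $h(s)=s^{1/3}(1+t/s)^2$. Choose
any $s_1\geq\max\{M^2,3t\}$, and define
\begin{equation}
\epsilon=t/s_1\ ,\qquad H=\max\{h(M^2),h(s_1)\}\ .
\end{equation}
The function $h$ falls for $s<5t$ and rises thereafter. Thus $h\leq H$
on $[M^2,s_1]$, and there $h\sigma\leq H\cA$ by
Eq.~(\ref{positivity}). For $v\equiv s/s_1>1$ we have
$h\leq Hv^{1/3}$, and Eq.~(\ref{quadratic}) gives
\begin{equation}
h\sigma-H\cA\leq
H\left[\left(v^{1/3}-1+\frac{2\epsilon}{v}\right)\sigma
-\frac{t\sigma^2}{32\pi}\right]
\leq\frac{8\pi H}{t}\left(v^{1/3}-1+\frac{2\epsilon}{v}\right)^2 ,
\end{equation}
where we have maximized over $\sigma$. Now integrate, using
$ds/(s+t)^2\leq dv/(s_1v^2)$ and
\begin{equation}
\int_1^\infty\frac{dv}{v^2}
\left(v^{1/3}-1+\frac{2\epsilon}{v}\right)^2
=1+\frac{2\epsilon}{5}+\frac{4\epsilon^2}{3}\leq1+\epsilon\ .
\end{equation}
Adding the two cuts of each amplitude, we obtain
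\begin{equation}
\int_{M^2}^\infty ds\,s^{-5/3}\left(\sigma_a+\bar\sigma_a\right)
\leq H\left[I_a+\frac{16\pi(1+\epsilon)}{t\,s_1}\right] .
\end{equation}
With Eqs.~(\ref{parton}), (\ref{envelopes}), and (\ref{CS}), this
yields our second bound,
\begin{equation}
\snew(S)\leq c_2\,S^{2/3}\ ,\qquad
c_2=\frac H2\left[\cI\,\|D\|
+\frac{16\pi(1+\epsilon)}{t\,s_1}\sum_aD_a\right] .
\label{power}
\end{equation}

The coefficients are evaluated in Table~\ref{tab:coefficients}, with
$s_1$ chosen near its optimal value. Using $1~\tev^{-2}=389.4~\pb$, the
two bounds take the form $\snew<\min\{b_1E_9,\,b_2E_9^{2/3}\}$. The
last row is Eq.~(\ref{main}). Each row also applies to any theory with
a larger gap.

\begin{table}
\caption{Coefficients in Eqs.~(\ref{linear}) and (\ref{power}). The
first six columns are in TeV units. The $b_i$ are rounded upward.}
\label{tab:coefficients}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
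$M$ & $\cI$ & $s_1$ & $H$ & $c_1$ & $c_2$ & $b_1$ (pb) & $b_2$ (pb)\\
\hline
1.8 & 1.264 & 60  & 4.14 & 0.784 & 5.20 & $5.8\times10^5$ & $3.1\times10^5$\\
3   & 0.409 & 100 & 4.95 & 0.203 & 2.00 & $1.5\times10^5$ & $1.2\times10^5$\\
4   & 0.131 & 170 & 5.98 & 0.070 & 0.75 & $5.2\times10^4$ & $4.5\times10^4$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{95\% CL upper limits on $\snew$, in pb. The SM column is the
fit $7.84~\pb\,(\Enu/\gev)^{0.363}$ of Ref.~\cite{Gandhi}. The earlier
limits from Ref.~\cite{AFGS} assume a cosmogenic flux and unit
inelasticity.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Enu$ (GeV) & $\ssm$ & $M\geq4~\tev$ & $M\geq3~\tev$ &
$M\geq1.8~\tev$ & Earlier limit\\
\hline
$1\times10^8$    & $6.3\times10^3$ & $5.2\times10^3$ & $1.5\times10^4$ & $5.8\times10^4$ & \\
$2.2\times10^8$  & $8.4\times10^3$ & $1.1\times10^4$ & $3.3\times10^4$ & $1.1\times10^5$ & $3.3\times10^5$ \cite{BMH}\\
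$1\times10^9$    & $1.5\times10^4$ & $4.5\times10^4$ & $1.2\times10^5$ & $3.1\times10^5$ & \\
$1\times10^{10}$ & $3.3\times10^4$ & $2.1\times10^5$ & $5.6\times10^5$ & $1.4\times10^6$ & $1.8\times10^6$ \cite{AFGS}\\
$3\times10^{10}$ & $5.0\times10^4$ & $4.3\times10^5$ & $1.2\times10^6$ & $3.0\times10^6$ & $8.8\times10^6$ \cite{AFGS}\\
$1\times10^{11}$ & $7.7\times10^4$ & $9.7\times10^5$ & $2.6\times10^6$ & $6.7\times10^6$ & $8.1\times10^7$ \cite{AFGS}\\
\end{tabular}
\end{ruledtabular}
\end{table}

The resulting limits are shown in Table~\ref{tab:limits}. At the energy
of the KM3NeT event, the total cross section is below $2.4\,\ssm$,
$5\,\ssm$, and $15\,\ssm$ for gaps of 4, 3, and 1.8 TeV, compared with
$40\,\ssm$ from the event itself. For $M\geq4~\tev$, the three limits
of Ref.~\cite{AFGS} are lowered by factors of about 9, 20, and 80. The
gain is larger for processes of small inelasticity, which weaken the
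air shower limits and leave ours unchanged. We do not list the radio
limits of Refs.~\cite{AFKRT,BHM}. Their nominal values can be
comparable to or below ours, but they depend on the fluxes that have
since failed to appear.

The quoted confidence level refers to the event counts. We have not
included QCD corrections beyond those that cancel in the ratio to the
SM rate, or migration between mass bins, and the inputs $V$, $r_d$,
$r_g$, $B_a$, and $D_a$ are conservative estimates rather than fitted
quantities. The dependence on them is explicit and mild. If every
$\kappa_a$, or the yield $N_{\text{SM}}$, were too large by a factor of
2, the limits would rise by at most 41\%. An error in the envelopes
enters linearly.

Lepton universality is needed mainly to include $\nu_\tau$. The CMS
dimuons alone give $R=1.3$ and 1.6 in the first two windows, so the
limits for $M\geq1.8$ and 3 TeV hold for $\nu_\mu$ without it. The
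dielectrons alone give $R=1.5$ and 2.6, which weakens the same limits
for $\nu_e$ by less than 20\%.

\section{Implications for neutrino telescopes}
\label{sec:telescopes}

The bounds above depend on the new sector only through its gap. For
generation-blind couplings, they apply to towers of leptoquarks and
leptogluons, to composite leptons and quarks, and to string resonances.
They also apply to black hole production~\cite{FengShapere} in
compactifications, such as warped ones, whose lightest Kaluza-Klein
state is heavier than $M$. They do not apply to large flat extra
dimensions, light mediators, or electroweak sphalerons, all of which
have $t$-channel singularities far below 1 TeV. In particular, we do
not improve the limits of Ref.~\cite{AFGS} on the fundamental Planck
scale for flat extra dimensions.

For theories with a gap, the window of strongly interacting neutrinos
is closed. Even for $M=1.8~\tev$, the total cross section at
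$10^{11}~\gev$ is nearly two orders of magnitude below
$6\times10^8~\pb$. The interaction length then exceeds
$2\times10^5~\text{g}/\text{cm}^2$, more than five times the horizontal
depth of the atmosphere. Neutrinos of this energy cannot imitate
hadronic primaries, and searches for deep showers cannot be evaded in
this way.

Event rates are bounded more tightly than Table~\ref{tab:limits}
suggests, because the pointwise limits cannot be saturated at all
energies at once. Integrating Eq.~(\ref{parton}) over $S$ and
exchanging the order of integration gives
\begin{equation}
\int\frac{dS}{S^2}\,\snew(S)
\leq\frac12\sum_ap_a\int\frac{ds}{s^2}\left(\sigma_a+\bar\sigma_a\right)
\leq\frac12\left(1+\frac t{M^2}\right)^2\cI\,\|p\|\ ,
\end{equation}
where $p_a=\int_0^1xf_a\,dx$. The shapes of the densities have dropped
out. With momentum fractions $p_q\simeq0.2$ and $p_g\simeq0.5$ we have
$\|p\|=1.41$, and for $M\geq4~\tev$
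\begin{equation}
\int\frac{d\Enu}{\Enu^2}\,\snew(\Enu)<1.4\times10^{-4}~\pb/\gev\ .
\label{sumrule}
\end{equation}
The SM contribution to the same integral from $\Enu>10^8~\gev$ is
$1.0\times10^{-4}~\pb/\gev$.

For a flux $d\Phi/d\Enu$ and a water-equivalent exposure
${\cal E}(\Enu)$, the number of new physics interactions therefore obeys
\begin{equation}
N_{\text{new}}<N_A\,
\max_{\Enu}\left[\Enu^2\,\frac{d\Phi}{d\Enu}\,{\cal E}\right]
\times1.4\times10^{-4}~\pb/\gev\ ,
\end{equation}
with $N_A$ the number of nucleons per $\text{cm}^3$ of water. Suppose
that $\Enu^2\,d\Phi/d\Enu\leq10^{-8}~\gev\,
\text{cm}^{-2}\,\text{s}^{-1}\,\text{sr}^{-1}$, summed over flavors.
Then fewer than 2 such interactions are expected per $\text{km}^3$ of
water in ten years, from $2\pi$ sr and all energies combined.

These results also set a target for planned
measurements~\cite{Valera}. Near $10^8~\gev$, a telescope must measure
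the cross section to better than a factor of 2 to probe new physics
heavier than 4 TeV beyond what the LHC already allows. Conversely, a
value above those in Table~\ref{tab:limits} would point to new states
lighter than $M$, to interactions that distinguish the generations, or
to a failure of one of our other assumptions.

\section{Conclusions}
\label{sec:conclusions}

We have shown that heavy new physics cannot absorb ultra-high energy
neutrinos without also producing lepton pairs at the LHC. For quarks,
absorption forces an angular dependence on the Drell-Yan amplitude that
no contact term can cancel. For gluons, it forces an amplitude of fixed
sign. Published event counts then limit a positive integral over the
neutrino-parton cross sections at all energies.

Together with unitarity and simple envelopes for the parton densities,
this gives pointwise bounds on the neutrino-nucleon cross section that
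grow no faster than $\Enu^{2/3}$. For generation-blind new physics
above 4 TeV, the new cross section is at most 1.4 times the SM one at
220 PeV and 13 times the SM one at $10^{11}~\gev$. To our knowledge,
these are the strongest flux-independent limits on general heavy new
physics at these energies. Since $\cI$ scales as $\sqrt R/m_1^4$,
counts in higher mass windows from the 13.6 TeV data~\cite{CMSRun3}
should tighten them further for theories with larger gaps.

\begin{thebibliography}{99}

\bibitem{Gandhi}
R.~Gandhi, C.~Quigg, M.~H.~Reno and I.~Sarcevic,
Phys.\ Rev.\ D {\bf 58}, 093009 (1998).

\bibitem{AFGS}
L.~A.~Anchordoqui, J.~L.~Feng, H.~Goldberg and A.~D.~Shapere,
Phys.\ Rev.\ D {\bf 66}, 103002 (2002) [hep-ph/0207139].

\bibitem{Tyler}
C.~Tyler, A.~V.~Olinto and G.~Sigl,
Phys.\ Rev.\ D {\bf 63}, 055001 (2001) [hep-ph/0002257].

\bibitem{AFKRT}
L.~A.~Anchordoqui, Z.~Fodor, S.~D.~Katz, A.~Ringwald and H.~Tu,
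JCAP {\bf 06}, 013 (2005) [hep-ph/0410136].

\bibitem{BHM}
V.~Barger, P.~Huber and D.~Marfatia,
Phys.\ Lett.\ B {\bf 642}, 333 (2006).

\bibitem{IceCubeEHE}
IceCube Collaboration, Phys.\ Rev.\ Lett.\ {\bf 135}, 031001 (2025).

\bibitem{Auger}
Pierre Auger Collaboration, JCAP {\bf 10}, 022 (2019).

\bibitem{AFG}
L.~A.~Anchordoqui, J.~L.~Feng and H.~Goldberg,
Phys.\ Rev.\ Lett.\ {\bf 96}, 021101 (2006) [hep-ph/0504228].

\bibitem{IceCubeXS}
IceCube Collaboration, Phys.\ Rev.\ D {\bf 104}, 022001 (2021).

\bibitem{Hajjar}
R.~Hajjar, M.~Bustamante and S.~Palomares-Ruiz, arXiv:2610.24068.

\bibitem{KM3NeT}
KM3NeT Collaboration, Nature {\bf 638}, 376 (2025).

\bibitem{BMH}
T.~Bert\'olez-Mart\'inez and D.~Hooper, preprint (2026), on the
neutrino-nucleon cross section from KM3-230213A. See also
S.~Palmisano, D.~Redigolo, M.~Tammaro and A.~Tesi, arXiv:2607.13143.

\bibitem{Huang}
G.-y.~Huang, S.~Jana, M.~Lindner and W.~Rodejohann,
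JCAP {\bf 02}, 038 (2022).

\bibitem{GW}
H.~Goldberg and T.~J.~Weiler, Phys.\ Rev.\ D {\bf 59}, 113005 (1999).

\bibitem{Adams}
A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi,
JHEP {\bf 10}, 014 (2006).

\bibitem{Alioli}
S.~Alioli, R.~Boughezal, E.~Mereghetti and F.~Petriello,
Phys.\ Lett.\ B {\bf 809}, 135703 (2020).

\bibitem{Li}
X.~Li, K.~Mimasu, K.~Yamashita, C.~Yang, C.~Zhang and S.-Y.~Zhou,
JHEP {\bf 10}, 107 (2022) [arXiv:2204.13121].

\bibitem{Fuks}
B.~Fuks, Y.~Liu, C.~Zhang and S.-Y.~Zhou,
Chin.\ Phys.\ C {\bf 45}, 023108 (2021).

\bibitem{Yndurain}
F.~J.~Yndur\'ain, Phys.\ Lett.\ B {\bf 31}, 368 (1970).

\bibitem{CMS}
CMS Collaboration, JHEP {\bf 07}, 208 (2021) [arXiv:2103.02708].

\bibitem{ATLAS}
ATLAS Collaboration, JHEP {\bf 11}, 005 (2020) [arXiv:2006.12946].

\bibitem{Benchmark}
A.~Cooper-Sarkar {\em et al.}, arXiv:2406.16188. The input
distributions are those of W.~Giele {\em et al.}, hep-ph/0204316.

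\bibitem{Allanach}
B.~C.~Allanach {\em et al.}, JHEP {\bf 12}, 039 (2002)
[hep-ph/0211205].

\bibitem{Martin}
A.~Martin, Nuovo Cim.\ A {\bf 42}, 930 (1966).

\bibitem{JinMartin}
Y.~S.~Jin and A.~Martin, Phys.\ Rev.\ {\bf 135}, B1375 (1964).

\bibitem{Mahoux}
G.~Mahoux and A.~Martin, Phys.\ Rev.\ {\bf 174}, 2140 (1968).

\bibitem{deRham}
C.~de Rham, S.~Melville, A.~J.~Tolley and S.-Y.~Zhou,
JHEP {\bf 03}, 011 (2018).

\bibitem{CollinsQiu}
J.~C.~Collins and J.-W.~Qiu, Phys.\ Rev.\ D {\bf 39}, 1398 (1989).

\bibitem{MacDowell}
S.~W.~MacDowell and A.~Martin, Phys.\ Rev.\ {\bf 135}, B960 (1964).

\bibitem{FengShapere}
J.~L.~Feng and A.~D.~Shapere,
Phys.\ Rev.\ Lett.\ {\bf 88}, 021303 (2002).

\bibitem{Valera}
V.~B.~Valera, M.~Bustamante and C.~Glaser,
JHEP {\bf 06}, 105 (2022) [arXiv:2204.04237].

\bibitem{CMSRun3}
CMS Collaboration, arXiv:2612.24851.

\end{thebibliography}

\end{document}
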